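\documentclass{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\db}{\overline{\partial}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\jz}{\langle\zeta\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE Sharp Pointwise a-priori Estimates\\[4pt]
for the $\db$-Neumann Problem\\[6pt]
on Weakly Pseudoconvex Domains}\footnote{\textbf{Mathematics Subject Classification:} Primary 32W05, 35N15; Secondary 32T25, 32T27.}

\vspace{0.4in}
\textbf{Abstract}
\end{center}

Range proved that on a smoothly bounded pseudoconvex domain the suprema of $f$, $\db f$ and $\db^{*}f$ control the growth of the barred and of the complex tangential derivatives of a $(0,q)$ form $f$, modulo a term which is H\"older continuous of every order less than one. The gains he obtained are $\delta<1/2$ and $\delta<1/3$. We raise them to $\delta=3/4$ and $\delta=1/2$, endpoints included, and show that these values are best possible when $n\geq q+6$ and $n\geq q+2$, respectively. We also raise the H\"older exponent of the normal components from $\delta<1/2$ to $\delta<1$, and we add a pointwise counterpart of the Levi form term in the $L^{2}$ basic estimate. The proof rests on uniform resolvent estimates for a quartic model of the boundary. The examples which prove optimality also show that finite type does not imply the H\"older analogue of a subelliptic estimate.

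\section{Introduction}

Regularity in the $\db$-Neumann problem on a smoothly bounded pseudoconvex domain $D\subset\C^{n}$, including Catlin's subelliptic estimates \cite{Ca}, is built on the basic estimate of Morrey and Kohn \cite{FoK}. Fix a defining function $r$, a point $P\in bD$, and an orthonormal frame $\omega_{1},\dots,\omega_{n}$ of $(1,0)$ forms on a neighborhood $U$ of $P$, with $\omega_{n}$ a multiple of $\partial r$. Let $L_{1},\dots,L_{n}$ be the dual frame, and put
\[
\mathfrak{D}_{q}^{1}(D)=C_{(0,q)}^{1}(\overline{D})\cap dom(\db^{*}).
\]
For $o\in bD$ and a $(0,q)$ covector $g$, the Levi form is
\[
\mathcal{L}(o;g)=\sum_{j,k}\ \sideset{}{'}\sum_{|I|=q-1}\frac{\partial^{2}r}{\partial z_{j}\partial\bar z_{k}}(o)\,g^{t}_{jI}\,\overline{g^{t}_{kI}},
\]
where $g^{t}$ is the tangential part of $g$ at $o$, written in Cartesian coordinates. For $f=\sum'f_{J}\overline{\omega}^{J}\in\mathfrak{D}_{q}^{1}(D)$ supported in $U$, the basic estimate gives
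\[
\sum_{j}\|\overline{L_{j}}f\|^{2}+\int_{bD}\mathcal{L}(\cdot\,;f)\,dS+\sum_{J\ni n}\|\nabla f_{J}\|^{2}\lesssim\|\db f\|^{2}+\|\db^{*}f\|^{2}+\|f\|^{2}.
\]
We ask what remains of these three terms when the right side is replaced by
\[
Q_{0}(f)=|f|_{0}+|\db f|_{0}+|\vartheta f|_{0}.
\]
Here $\vartheta$ is the formal adjoint of $\db$, $|\cdot|_{0}$ is the supremum norm on $D$, and $|\cdot|_{\delta}$ will denote the H\"older norm of order $\delta$.

On strictly pseudoconvex domains Lieb and Range \cite{LR1,LR2} obtained the full estimate
\begin{equation}\label{holder}
|f|_{\delta}\leq C\,Q_{0}(f)
\end{equation}
with $\delta=1/2$. For domains of finite type, H\"older estimates for $\db$ or $\db_{b}$ are known in dimension two \cite{FeK}, for diagonalizable Levi forms \cite{FKM}, and under convexity \cite{Cu,DFF}. In the opposite direction, the equation $\db u=g$ with a bounded $(0,1)$ form $g$ may have no bounded solution on a smooth pseudoconvex domain \cite{Si,Be}. Du \cite{Du} has recently shown that this happens even on a domain of finite type in $\C^{3}$.

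For arbitrary pseudoconvex domains, the best result on our question that we know of is due to Range \cite{Ra2}. Write $d(p)=dist(p,bD)$. Range showed that the Bochner--Martinelli--Koppelman boundary integral $S^{bD}(f)$ satisfies $|f-S^{bD}(f)|_{\delta}\leq C_{\delta}Q_{0}(f)$ for $\delta<1$. He bounded $\overline{L_{j}}S^{bD}(f)$ by $C_{\delta}d^{\delta-1}Q_{0}(f)$ for $\delta<1/2$, and $L_{j}S^{bD}(f)$, $j<n$, by the same expression for $\delta<1/3$. For the normal components he obtained H\"older estimates of order $\delta<1/2$. We prove the following for the same operator. The boundary point nearest to $p$ is denoted by $\pi(p)$.

\medskip
\noindent\textbf{Main Theorem.} {\itshape Let $D\Subset\C^{n}$ have $C^{\infty}$ boundary which is Levi pseudoconvex near $P$, and let $U$ be a sufficiently small neighborhood of $P$. There are constants $C$ and $C_{\delta}$ such that for all $f\in\mathfrak{D}_{q}^{1}(D)$, $1\leq q\leq n$, all $p\in D\cap U$, and all $0<\delta<1$:
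\begin{enumerate}
\item[1)] $|f-S^{bD}(f)|_{\delta}\leq C_{\delta}\,Q_{0}(f)$;
\item[2)] $|\overline{L_{j}}S^{bD}(f)(p)|\leq C\,d(p)^{-1/4}Q_{0}(f)$ for $j<n$, and\\
$|\overline{L_{n}}S^{bD}(f)(p)|\leq C_{\delta}\,d(p)^{\delta-1}Q_{0}(f)$;
\item[3)] $|L_{j}S^{bD}(f)(p)|\leq C\,d(p)^{-1/2}Q_{0}(f)$ for $j<n$;
\item[4)] $\mathcal{L}\big(\pi(p);L_{n}S^{bD}(f)(p)\big)^{1/2}\leq C\,d(p)^{-3/4}Q_{0}(f)$.
\end{enumerate}
Moreover, if $n\in J$, then $|f_{J}|_{\delta}\leq C_{\delta}Q_{0}(f)$ on $D\cap U$ for every $\delta<1$.}
\medskip

Estimate 4) has no counterpart in \cite{Ra2}. It plays the role of the boundary integral in the basic estimate. Range suggested that a hypothesis such as finite type might give control of all of $L_{n}S^{bD}(f)$, and hence lead to (\ref{holder}). Our second result shows that finite type does not suffice, and that the exponents above cannot be improved in general.

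\begin{theorem}\label{sharp}
a) If $n\geq q+6$, there is a smoothly bounded pseudoconvex domain in $\C^{n}$ on which neither the number $1/4$ in 2) nor the number $3/4$ in 4) can be lowered.

b) If $n\geq q+2$, the same is true of the number $1/2$ in 3).

c) For $(\alpha,M)=(3,4)$ or $(4,3)$, the domain
\[
\{(x,y,w)\in\C\times\C^{2\alpha+1}\times\C:\ |w|^{2}+|x|^{2}|y|^{2}+(|x|^{2}+|y|^{2})^{M}<1\}
\]
is pseudoconvex of finite type $2M$. For $q=1$ it has the property in a), and (\ref{holder}) fails on it for every $\delta>0$.

These statements persist for smooth forms supported in an arbitrarily small neighborhood of a suitable point $P$. Those about 2) and 3) hold for every operator which satisfies 1).
\end{theorem}

Part c) concerns the a-priori estimate for $(0,1)$ forms, a different question from the solvability problem treated in \cite{Du}. We do not determine the best exponent in 2) when $n<q+6$.

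We do not use Cauchy--Fantappi\'e kernels. Instead we restrict $S^{bD}(f)$ to a rigid polynomial hypersurface inside $D$. Its equation consists of a cubic Taylor polynomial and a term $K|z|^{4}$, which plays a role similar to that of $K|\zeta-z|^{3}$ in Range's support function \cite{Ra1}. By the argument behind Glaeser's inequality \cite{Gl}, pseudoconvexity bounds the cubic terms by the square roots of the Levi eigenvalues. At frequency $\tau$ the model then obeys uniform estimates on all length scales up to $\tau^{-1/4}$, and this is the source of the exponent. In proving these estimates we adapt two known devices: weights whose gradient is small relative to the Levi form \cite{DoF,De}, and commutator estimates for powers of a resolvent \cite{MM}. The examples come from an entire solution of a weighted equation, which we transfer to a Hartogs domain by means of the factors $w^{k}$, as is done in \cite{Be,Du}.

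\section{Integral Representations and the Normal Component}

Let $\partial_{j}=\partial/\partial z_{j}$ and $\db_{j}=\partial/\partial\bar z_{j}$. On defining functions and weights, subscripts denote derivatives, as in $r_{j\bar k}=\partial_{j}\db_{k}r$. We take the $d\bar z^{J}$ to be orthonormal, which affects $\vartheta$ only by a constant factor. If $e_{j}$ is exterior multiplication by $d\bar z_{j}$ and $\iota_{j}$ is its adjoint, then
\[
e_{k}\iota_{j}+\iota_{j}e_{k}=\delta_{jk},\quad\db=\sum e_{j}\db_{j},\quad\vartheta=-\sum\iota_{j}\partial_{j},\quad\db\vartheta+\vartheta\db=-\tfrac14\Delta.
\]
Put $\nu=\sum r_{j}\iota_{j}$. The condition $f\in dom(\db^{*})$ means that $\nu f=0$ on $bD$. Derivatives will act on Cartesian coefficients. Using the frame $\overline{\omega}^{J}$ instead only adds terms of order zero, which do not affect our estimates.

Through Section 6 we assume that $Q_{0}(f)=1$, and we write $h=S^{bD}(f)$. Only two properties of $h$ are needed:
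\begin{equation}\label{h}
\Delta h=0,\qquad|f-h|_{\delta}\leq C_{\delta}\quad\text{for all }\delta<1.
\end{equation}
The first holds because the Bochner--Martinelli--Koppelman kernel has harmonic coefficients. The second is part 1), which follows from the representation of Lieb and Range \cite{LR1}; see \cite[Section 2]{Ra2}.

\begin{lemma}\label{normal}
$|\nu f|_{\delta}\leq C_{\delta}$ for every $\delta<1$.
\end{lemma}

\emph{Proof.} In the sense of distributions, $\Delta f=-4(\db\vartheta f+\vartheta\db f)$, and $\Delta(af)=a\Delta f+2\operatorname{div}(f\nabla a)-f\Delta a$ for smooth $a$. Hence $\Delta(\nu f)=\operatorname{div}F+F_{0}$ with $|F|_{0}+|F_{0}|_{0}\lesssim1$. Also $\nu f$ is of class $C^{1}$ and vanishes on $bD$. On a smoothly bounded domain $\Delta:W_{0}^{1,p}\to W^{-1,p}$ is an isomorphism for $1<p<\infty$ (see \cite{JK}). So $\nu f$ is bounded in every $W^{1,p}$, and Morrey's inequality applies. $\blacksquare$

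\medskip
The same argument shows that the Poisson integral of $f|_{bD}$ satisfies (\ref{h}), so the Main Theorem holds for that operator too.

We write $g=\mathcal{O}_{\gamma}$ if $|\nabla^{k}g|\leq C_{k}d^{-\gamma-k}$ for all $k\geq0$. Thus $h=\mathcal{O}_{0}$.

\begin{lemma}\label{good}
For every $\gamma>0$, each of $\db h$, $\vartheta h$, $\nabla(\nu h)$ and $\sum r_{j}\db_{j}h$ is $\mathcal{O}_{\gamma}$.
\end{lemma}

\emph{Proof.} We may assume $\gamma<1$. Let $\phi$ be a standard radial mollifier of radius $d(p)/2$. Since $\db h$ is harmonic, (\ref{h}) gives
\[
\db h(p)=\phi*\db f(p)+\phi*\db(h-f)(p)=O(d(p)^{-\gamma}).
\]
The bounds for its derivatives follow from harmonicity, and $\vartheta h$ is treated in the same way. Next, $|\nu h|_{1-\gamma}\lesssim1$ by Lemma \ref{normal} and (\ref{h}), while $\Delta(\nu h)=\mathcal{O}_{1}$. Interior estimates for $\nu h-\nu h(p)$ on the ball of radius $d(p)/2$ give $\nabla(\nu h)=\mathcal{O}_{\gamma}$. Finally,
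\[
\sum r_{j}\db_{j}h=\db(\nu h)+\nu\db h-\sum r_{j\bar k}e_{k}\iota_{j}h.\quad\blacksquare
\]

Normalize $r$ so that $|\nabla r|=1$ on $bD$. (A change of $r$ changes the span of $L_{1},\dots,L_{n-1}$ by $O(d)$, which is harmless since $|\nabla h|\lesssim d^{-1}$.) Let $m=n-1$. Given $o\in bD$, choose unitary coordinates $(z,w)\in\C^{m}\times\C$ centered at $o$ such that
\[
r=-\im w+O(|z|^{2}+|w|^{2}),\qquad r_{j\bar k}(0)=\kappa_{j}\delta_{jk}\quad(j,k\leq m).
\]
Indices now run from $1$ to $m$. Near $o$ put $a_{j}=r_{j}/r_{w}$, so that $a_{j}(0)=0$, and $T_{j}=\partial_{j}-a_{j}\partial_{w}$. Write $h=h'+d\bar w\wedge h''$, where $h'$ and $h''$ take values in the exterior algebra $\Lambda$ generated by $d\bar z_{1},\dots,d\bar z_{m}$. The part of $\nu h$ without $d\bar w$ is $\sum r_{j}\iota_{j}h'+r_{w}h''$. Lemma \ref{good} therefore gives
\begin{equation}\label{rest}
\nabla\Big(h''+\sum a_{j}\iota_{j}h'\Big)=\mathcal{O}_{1/8},\qquad\db_{w}h=-\sum a_{j}\db_{j}h+\mathcal{O}_{1/8}.
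\end{equation}
The parts of $\db h$ and $-\vartheta h$ without $d\bar w$ are $\sum e_{j}\db_{j}h'$ and $\sum\iota_{j}\partial_{j}h'+\partial_{w}h''$. Inserting (\ref{rest}), we obtain the tangential system
\begin{equation}\label{system}
\sum_{j}\big(e_{j}\overline{T_{j}}-\iota_{j}T_{j}\big)h'=\sum_{j,k}\bar a_{j}a_{k}\,e_{j}\db_{k}h'+\mathcal{O}_{1/8}.
\end{equation}
Pseudoconvexity has not been used so far.

\section{Admissible Polynomials}

We write $H_{\varphi}(z;\xi)=\sum\varphi_{j\bar k}(z)\xi_{j}\bar\xi_{k}$.

\begin{definition}
A polynomial $\varphi=\varphi^{(2)}+\varphi^{(3)}+K|z|^{4}$ on $\C^{m}$, where
\[
\varphi^{(2)}=\sum\kappa_{j}|z_{j}|^{2},\quad\kappa_{j}\geq0,\qquad\varphi^{(3)}=2\re\sum c_{jkl}z_{j}z_{k}\bar z_{l},\quad c_{jkl}=c_{kjl},
\]
is admissible with constant $K$ if, for all indices and all $z,\xi\in\C^{m}$,
\begin{equation}\label{adm}
|c_{jkl}|\leq K(\sqrt{\kappa_{j}}+\sqrt{\kappa_{l}}),\qquad H_{\varphi}(z;\xi)\geq\tfrac12\sum\kappa_{j}|\xi_{j}|^{2}.
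\end{equation}
\end{definition}

Let $U_{0}$ be an open neighborhood of $P$ in which $bD$ is pseudoconvex.

\begin{lemma}\label{osc}
For $o\in bD\cap U_{0}$ there are an admissible $\varphi$, with the $\kappa_{j}$ of Section 2, and holomorphic coordinates $(z,W)$ on a ball $\mathcal{V}$ about $0$, given by $w=\Theta(z,W)$, with the following properties. Put $t=\re W$ and $s=\im W-\varphi(z)$.
\begin{enumerate}
\item[a)] $\Theta=W+O(|z|^{2}+|W|^{2})$, and $\Theta(0,W)=W+iK_{0}W^{2}$ with $K_{0}$ real.
\item[b)] The points of $\mathcal{V}$ with $s>0$ lie in $D$ and satisfy $d\gtrsim s$.
\item[c)] At these points, in the new coordinates,
\[
T_{j}=\partial_{j}+\big(2i\varphi_{j}+O(|z|^{3}+|t|+s)\big)\partial_{W}.
\]
\end{enumerate}
All constants, and the radius of $\mathcal{V}$, are uniform for $o$ in compact subsets of $bD\cap U_{0}$.
\end{lemma}

\emph{Proof.} A substitution $w=W+p_{2}(z)$, with $p_{2}$ a holomorphic quadratic polynomial, brings $r$ into the form
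\[
-\im W+\varphi^{(2)}(z)+c(z)+a(z)\re W+b(z)\im W+O(|z|^{4}+|W|^{2}),
\]
with $a,b$ real linear and $c$ a real cubic form. Replace $W$ by $W(1+\ell(z))$, where $\ell$ is complex linear and $\im\ell=a$. This removes $a$ and changes $b$. Multiplication of $r$ by $1+b$ then removes $b$ and changes $c$. A substitution $W\to W+p_{3}(z)$ removes the pluriharmonic part of $c$. The defining function $\rho=(1+b)r$ now satisfies
\begin{equation}\label{rho}
\rho=-\im W+\varphi^{(2)}+\varphi^{(3)}+E,\qquad|E|\leq C_{0}(|z|^{4}+|W|^{2}).
\end{equation}
Finally replace $W$ by $W+iK_{0}W^{2}$, with $K_{0}=4C_{0}$. Then a) holds, (\ref{rho}) persists with a larger constant, and near $0$
\begin{equation}\label{rhoup}
\rho\leq-\im W+2K_{0}(\im W)^{2}+\varphi^{(2)}+\varphi^{(3)}+C_{0}|z|^{4}.
\end{equation}
Since $E$ is smooth, Taylor's formula gives
\begin{equation}\label{E}
\begin{gathered}
E_{j}=O(|z|^{3}+|z||W|+|W|^{2}),\qquad E_{j\overline{W}}=O(|z|+|W|),\\
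E_{W},\ E_{j\bar k}=O(|z|^{2}+|W|).
\end{gathered}
\end{equation}

For small $z$ consider the boundary point $(z,W)$ with $\re W=0$. There $W=O(|z|^{2})$, and complex tangent vectors have the form $(\xi,O(|z||\xi|))$. Pseudoconvexity and (\ref{E}) imply
\[
\sum\kappa_{j}|\xi_{j}|^{2}+H_{\varphi^{(3)}}(z;\xi)+C|z|^{2}|\xi|^{2}\geq0.
\]
After enlarging $C$, this holds for all $z\in\C^{m}$. The middle term is real linear in $z$. Taking the discriminant along real lines through $0$, we get
\[
|H_{\varphi^{(3)}}(z;\xi)|\leq2\Big(C\sum\kappa_{j}|\xi_{j}|^{2}\Big)^{1/2}|z||\xi|\leq\tfrac12\sum\kappa_{j}|\xi_{j}|^{2}+2C|z|^{2}|\xi|^{2}.
\]
Apply the first inequality to vectors $\xi$ supported in the indices $j,l$. It gives $|\varphi^{(3)}_{j\bar l}(z)|\lesssim(\sqrt{\kappa_{j}}+\sqrt{\kappa_{l}})|z|$, and $\partial_{k}\varphi^{(3)}_{j\bar l}=2c_{jkl}$. Since $H_{|z|^{4}}\geq2|z|^{2}|\xi|^{2}$, both conditions in (\ref{adm}) hold for all large $K$.

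If $K\geq1$ and $K|z|^{2}\leq1$, then $|\varphi|\leq C_{1}|z|^{2}$ with $C_{1}$ independent of $K$. By (\ref{rhoup}),
\[
\rho\leq-s+4K_{0}s^{2}+(C_{0}+4K_{0}C_{1}^{2}-K)|z|^{4}.
\]
Choose $K$ large and then $\mathcal{V}$ small. Then $\rho\leq-s/2$ where $s>0$, which proves b).

The field $T_{j}$ is the $(1,0)$ field determined by $T_{j}z_{k}=\delta_{jk}$ and $T_{j}r=0$. Its $\partial_{W}$ coefficient is therefore $-\rho_{j}/\rho_{W}+O(|\rho|)$. Now $\rho_{W}=i/2+E_{W}$, $|W|\lesssim|t|+s+|z|^{2}$, and $|\rho|\lesssim s+|z|^{4}+|W|^{2}$. So c) follows from (\ref{E}). $\blacksquare$

\medskip
The fields $X_{j}=\partial_{j}+2i\varphi_{j}\partial_{W}$ are tangent to the level sets of $s$. In the coordinates $(z,t)$ on a level set they become $X_{j}=\partial_{j}+i\varphi_{j}\partial_{t}$. Our model operator is
\[
\mathcal{D}=\sum\big(e_{j}\overline{X_{j}}-\iota_{j}X_{j}\big),
\]
acting on $\Lambda$-valued functions on $\C^{m}\times\mathbb{R}$. The Fourier transform $\hat u(z,\sigma)=\int e^{-i\sigma t}u(z,t)\,dt$ turns it into
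\[
\mathcal{D}_{\sigma}=\sum\big(e_{j}(\db_{j}+\sigma\varphi_{\bar j})-\iota_{j}(\partial_{j}-\sigma\varphi_{j})\big).
\]

\section{The Resolvent of $\mathcal{D}_{\sigma}$}

Let $\varphi$ be admissible, and fix $\tau>0$ and $\lambda\geq\tau^{1/4}$. We rescale by
\[
\mu_{j}=(1+\tau\kappa_{j}/\lambda^{2})^{1/2},\qquad\zeta_{j}=\lambda\mu_{j}z_{j},\qquad\Phi(\zeta)=\tau\varphi(z).
\]
\emph{The coefficients of $\Phi$ are bounded in terms of $m$ and $K$ alone.} For the quadratic and quartic terms this is clear. For the cubic terms it follows from (\ref{adm}) and $\tau\sqrt{\kappa_{j}}\leq\lambda^{3}\mu_{j}$. Moreover,
\begin{equation}\label{HPhi}
H_{\Phi}(\zeta;\xi)\geq\tfrac12\sum(1-\mu_{j}^{-2})|\xi_{j}|^{2}.
\end{equation}
In this section derivatives are taken in $\zeta$, $\|\cdot\|$ is the norm of $L^{2}(\C^{m},\Lambda)$, $\mathcal{S}$ is the Schwartz space, and $\jz=(1+|\zeta|^{2})^{1/2}$. For real $\Psi$ define the symmetric operator
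\[
A[\Psi]=\sum\mu_{j}\big(e_{j}(\db_{j}+\Psi_{\bar j})-\iota_{j}(\partial_{j}-\Psi_{j})\big).
\]
For $\theta=\sigma/\tau\in[1/2,2]$, the operator $\lambda^{-1}\mathcal{D}_{\sigma}$ becomes $A=A[\theta\Phi]$.

We first record some qualitative facts, with the $\mu_{j}$ fixed. The operator $A$ is the sum of an elliptic operator with constant coefficients and a matrix of polynomials. If $u\in L^{2}$ and $(1\pm iA)u=g\in\mathcal{S}$, then $u$ is smooth, and symmetry gives $\|\psi u\|\leq\|\psi g\|+C\|\,|\nabla\psi|u\|$ for $\psi\in C_{c}^{\infty}$. Let $\psi$ run through cutoffs of $\jz^{N}$. The case $N=0$, $g=0$ shows that $A$ is essentially self-adjoint. Induction on $N$ gives $\jz^{N}u\in L^{2}$, and ellipticity gives the same for all derivatives of $u$. Thus $R=(1+iA)^{-1}$ maps $\mathcal{S}$ continuously into itself, uniformly in $\theta$. By the resolvent identity it depends smoothly on $\theta$.

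The point of the next two lemmas is that their constants do not depend on the $\mu_{j}$. Put
\[
Y_{j}=\partial_{j}+\theta\Phi_{j},\qquad\overline{Y_{j}}=\db_{j}+\theta\Phi_{\bar j},\qquad Y_{0}=\partial_{\theta}+\Phi,
\]
and let $\mathcal{B}$ consist of the identity and the operators $\mu_{j}\overline{Y_{j}}$ and $\mu_{j}\iota_{j}$, $1\leq j\leq m$.

\begin{lemma}\label{basic}
For $N\in\mathbb{R}$, $B\in\mathcal{B}$ and $u\in\mathcal{S}$,
\[
\|\jz^{-N}Bu\|\leq C(m,N)\,\|\jz^{-N}(1+iA)u\|.
\]
\end{lemma}

\emph{Proof.} From $[\partial_{j}-\Psi_{j},\db_{k}+\Psi_{\bar k}]=2\Psi_{j\bar k}$ one obtains the Morrey--Kohn--H\"ormander identity in the form
\begin{equation}\label{MKH}
\|(1+iA[\Psi])v\|^{2}=\|v\|^{2}+\sum\|\mu_{j}(\db_{j}+\Psi_{\bar j})v\|^{2}+2\sum(\Psi_{j\bar k}\,\mu_{j}\iota_{j}v,\mu_{k}\iota_{k}v).
\end{equation}
Let $\eta=\frac N2\log(T^{2}+|\zeta|^{2})$. Given $\eps_{0}>0$, choose $T$ so large that $|\nabla\eta|+|\nabla^{2}\eta|\leq\eps_{0}$. Take $\Psi=\theta\Phi+\eta$ and $v=e^{-\eta}u$. Then
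\[
(\db_{j}+\Psi_{\bar j})v=e^{-\eta}\overline{Y_{j}}u,\qquad A[\Psi]v=e^{-\eta}\Big(Au+2\sum\eta_{j}\mu_{j}\iota_{j}u\Big).
\]
Let $I=\sum_{B\in\mathcal{B}}\|e^{-\eta}Bu\|^{2}$. The left side of (\ref{MKH}) is at most $2\|e^{-\eta}(1+iA)u\|^{2}+C\eps_{0}^{2}I$. By (\ref{HPhi}), the last term of (\ref{MKH}) is at least $\frac12\sum(\mu_{j}^{2}-1)\|\iota_{j}v\|^{2}-C\eps_{0}I$. Since $\sum\|\iota_{j}v\|^{2}\leq m\|v\|^{2}$, the right side is at least $(\frac1{2m}-C\eps_{0})I$. It remains to take $\eps_{0}$ small in terms of $m$. $\blacksquare$

\begin{lemma}\label{point}
Let $M\geq m+2$, $B\in\mathcal{B}$ and $0\leq l\leq3$. If $g\in\mathcal{S}$ does not depend on $\theta$, then
\[
|\partial_{\theta}^{l}(BR^{M}g)(0)|\leq C(m,K,M)\,\sup\jz^{-3}|g|.
\]
\end{lemma}

\emph{Proof.} The operators $Y_{0},Y_{j},\overline{Y_{j}}$ are obtained from the coordinate derivatives in $(\theta,\zeta)$ by conjugation with $e^{\theta\Phi}$. They therefore commute with each other and with $\mathcal{B}$. Denote their products by $Y^{\alpha}$, where $\alpha=(\alpha_{0},\alpha')$ and $\alpha_{0}$ counts the factors $Y_{0}$. For a smooth family $u(\theta)\in\mathcal{S}$ define, at each fixed $\theta$,
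\[
\|u\|_{k}=\sum_{\alpha_{0}\leq3,\ |\alpha'|\leq k}\|\jz^{-m-4-4|\alpha|}Y^{\alpha}u\|.
\]
We have $A=\sum\mu_{j}(e_{j}\overline{Y_{j}}-\iota_{j}Y_{j})+2\theta\sum\Phi_{j}\,\mu_{j}\iota_{j}$, and the first sum commutes with $Y^{\alpha}$. Hence
\[
(1+iA)Y^{\alpha}u=Y^{\alpha}(1+iA)u+\sum_{\beta<\alpha}\sum_{j}p_{\alpha\beta j}\,\mu_{j}\iota_{j}Y^{\beta}u,\qquad|p_{\alpha\beta j}|\lesssim\jz^{3}.
\]
The large factors $\mu_{j}$ enter the commutator only through the operators $\mu_{j}\iota_{j}$, which belong to $\mathcal{B}$. Lemma \ref{basic} and induction on $|\alpha|$ thus give
\[
\sum_{B\in\mathcal{B}}\|Bu\|_{k}\lesssim\|(1+iA)u\|_{k}.
\]
The identity $\|\partial_{j}v\|=\|\db_{j}v\|$, applied to $v=\jz^{-N-4}u$, shows that
\[
\|\jz^{-N-4}Y_{j}u\|\lesssim\|\jz^{-N}\overline{Y_{j}}u\|+\|\jz^{-N}u\|.
\]
As $\mu_{j}\geq1$, it follows that $\|u\|_{k+1}\lesssim\sum_{B}\|Bu\|_{k}$. By iteration,
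\[
\|BR^{M}g\|_{M-1}\lesssim\|g\|_{0}\lesssim\|\jz^{-m-4}g\|\lesssim\sup\jz^{-3}|g|,
\]
where we used $Y_{0}^{l}g=\Phi^{l}g$ and $|\Phi|\lesssim\jz^{4}$. Since $M-1>m$, Sobolev's inequality on the unit ball of $\C^{m}$ bounds $(Y_{0}^{l}BR^{M}g)(0)$. Finally, $Y_{0}=\partial_{\theta}$ at $\zeta=0$. $\blacksquare$

\section{The Pointwise Estimate for the Model}

We return to the variables $(z,t)$, and put
\[
[g]_{\lambda,\tau}=\sup\frac{|g(z,t)|}{(1+\lambda|z|)^{3}(1+\tau|t|)}.
\]

\begin{proposition}\label{model}
Let $\varphi$ be admissible, $\tau>0$, and $\psi\in C_{c}^{\infty}((1/2,2))$. Let $\Gamma$ be one of the operators $\partial/\partial\bar z_{j}$ or $\sqrt{\tau\kappa_{j}}\,\iota_{j}$. For $u\in C_{c}^{\infty}(\C^{m}\times\mathbb{R},\Lambda)$,
\[
\Big|\int\psi(\sigma/\tau)\,\Gamma\hat u(0,\sigma)\,d\sigma\Big|\leq C(m,K)\,\|\psi\|_{C^{3}}\,\mathcal{N}_{\tau}(u),
\]
where
\[
\mathcal{N}_{\tau}(u)=\tau^{1/4}\sup|u|+\int_{\tau^{1/4}}^{\infty}\min\big\{[\mathcal{D}u]_{\lambda,\tau},\ \lambda^{-1}\sup|\mathcal{D}^{2}u|\big\}\frac{d\lambda}{\lambda}.
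\]
\end{proposition}

\emph{Proof.} Let $R_{\lambda}=(1+i\mathcal{D}_{\sigma}/\lambda)^{-1}$ for $\lambda\geq\lambda_{0}=\tau^{1/4}$. We claim that for $M\geq m+2$ and $g\in C_{c}^{\infty}$,
\begin{equation}\label{single}
\Big|\int\psi(\sigma/\tau)\,(\Gamma R_{\lambda}^{M}\hat g)(0,\sigma)\,d\sigma\Big|\lesssim\lambda\,\|\psi\|_{C^{3}}\,[g]_{\lambda,\tau}.
\end{equation}
At the origin $\Gamma=c\lambda B$ with $B\in\mathcal{B}$ and $0\leq c\leq1$. The integral in (\ref{single}) is therefore
\[
c\lambda\int\Big(\int\psi(\theta)e^{-i\theta\tau t}\,\big(BR^{M}g(\cdot,t)\big)(0)\,d\theta\Big)\tau\,dt.
\]
Integrate by parts three times in $\theta$, and use Lemma \ref{point} and $\lambda|z|\leq|\zeta|$. The inner integral is then $\lesssim\|\psi\|_{C^{3}}(1+\tau|t|)^{-2}[g]_{\lambda,\tau}$, which proves (\ref{single}).

Now fix $M=m+2$ and let $\Pi(x)=(M+1)x^{M}-Mx^{M+1}$. Since $\lambda\partial_{\lambda}R_{\lambda}=R_{\lambda}(1-R_{\lambda})$ and $\Pi(1)=1$, the spectral theorem gives
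\[
\hat u=\Pi(R_{\lambda_{0}})\hat u+M(M+1)\int_{\lambda_{0}}^{\infty}R_{\lambda}^{M}(1-R_{\lambda})^{2}\hat u\,\frac{d\lambda}{\lambda}.
\]
The integral converges in the graph norm of every power of $\mathcal{D}_{\sigma}$. By ellipticity it converges in $C^{1}$ near $z=0$, boundedly for $\tau/2\leq\sigma\leq2\tau$. Apply (\ref{single}) to the first term, and to each of the two expressions
\[
R_{\lambda}^{M}(1-R_{\lambda})^{2}\hat u=i\lambda^{-1}(R_{\lambda}^{M+1}-R_{\lambda}^{M+2})\widehat{\mathcal{D}u}=-\lambda^{-2}R_{\lambda}^{M+2}\widehat{\mathcal{D}^{2}u}
\]
for the integrand. This gives the stated bound. $\blacksquare$

\section{Proof of the Main Theorem}

Let $\overline{\nabla}h$ denote the collection of all $n$ barred first derivatives of $h$. Consider the statement
\[
(H_{\gamma})\qquad|\overline{\nabla}h|\lesssim d^{-\gamma}\ \text{ on }D\cap U'\text{, for every }U'\Subset U_{0}.
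\]

\begin{proposition}\label{boot}
Assume $(H_{\gamma})$ for some $0<\gamma\leq1$, and let $\gamma'=\max(1/4,\gamma-1/2)$. Then $(H_{\gamma'})$ holds. Moreover, for $p\in D\cap U'$ close to $bD$,
\[
\mathcal{L}(\pi(p);L_{n}h(p))^{1/2}\lesssim d(p)^{-1/2-\gamma'}.
\]
\end{proposition}

\emph{Proof.} Apply Lemma \ref{osc} at $o=\pi(p)$. We may assume that $\mathcal{V}$ has radius less than $1$ and corresponds to a subset of a fixed compact set in $U_{0}$. Let $\chi\in C_{c}^{\infty}(\mathcal{V})$ equal $1$ near $0$. We regard $h'$ as a $\Lambda$-valued function of $(z,W)$, and for small $\eps>0$ we set
\[
u(z,t)=(\chi h')(z,\,t+i\varphi(z)+i\eps).
\]
By Lemma \ref{osc} b), $u\in C_{c}^{\infty}$ and $|\nabla^{k}u|\lesssim\eps^{-k}$. On $\{s=\eps\}$ we have $|a_{j}|^{2}\lesssim|z|^{2}+t^{2}+\eps^{2}$. So (\ref{system}), Lemma \ref{osc} c) and $(H_{\gamma})$ give
\[
|\mathcal{D}u|\lesssim\eps^{-1/8}+\eps^{-1}(|t|+|z|^{3})+\eps^{-\gamma}|z|^{2},
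\]
and therefore
\[
[\mathcal{D}u]_{\lambda,\tau}\lesssim\eps^{-1/8}+(\tau\eps)^{-1}+\eps^{-1}\lambda^{-3}+\eps^{-\gamma}\lambda^{-2}.
\]
Use this bound for $\lambda\leq\eps^{-2}$, and use $|\mathcal{D}^{2}u|\lesssim\eps^{-2}$ for larger $\lambda$. For $\tau\geq1$ and $x=\tau\eps$ we obtain
\begin{equation}\label{N}
\begin{aligned}
\mathcal{N}_{\tau}(u)&\lesssim\tau^{1/4}+(\eps^{-1/8}+x^{-1})\log(1/\eps)+\eps^{-1}\tau^{-3/4}+\eps^{-\gamma}\tau^{-1/2}\\
&\lesssim\eps^{-\gamma'}(x^{1/4}+x^{-3/4})+x^{-1}\log(1/\eps).
\end{aligned}
\end{equation}

Next we show that only positive frequencies matter. Let $V$ be one of the fields $\partial/\partial\bar z_{j}$ or $\partial/\partial t$ in the coordinates $(z,W)$, and put $G(W)=V(\chi h')(0,W)$ for $s=\im W>0$. Since $\varphi$ vanishes to second order at $0$, we have $G(t+i\eps)=Vu(0,t)$. Differentiating the second equation in (\ref{rest}), and using $a_{j}(0)=0$, we find
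\[
|\partial G/\partial\overline{W}|\lesssim s^{-9/8}+|W|s^{-2}\lesssim|W|s^{-17/8}.
\]
Apply the Cauchy--Pompeiu formula in the half-plane $s>\eps$ at the points $2i\eps$ and $4i\eps$, and subtract. The area term is at most a constant times
\[
\iint_{s>\eps,\ |W|<1}\frac{\eps\,|W|\,s^{-17/8}}{|W-2i\eps|\,|W-4i\eps|}\,dt\,ds\lesssim\eps^{-1/8}\log(1/\eps),
\]
as one sees by treating $|W|\leq8\eps$ and $|W|>8\eps$ separately. In the boundary term use $(b+it)^{-1}=\int_{0}^{\infty}e^{-\sigma(b+it)}d\sigma$ for $b=\eps$ and $b=3\eps$. The result is
\begin{equation}\label{cauchy}
G(2i\eps)-G(4i\eps)=\frac1{2\pi}\int_{0}^{\infty}(e^{-\sigma\eps}-e^{-3\sigma\eps})\,\widehat{Vu}(0,\sigma)\,d\sigma+O(\eps^{-1/4}).
\end{equation}

With a dyadic partition of unity, write
\[
e^{-\sigma\eps}-e^{-3\sigma\eps}=\sum_{\tau\in2^{\mathbb{Z}}}\psi_{\tau}(\sigma/\tau),\qquad\psi_{\tau}\in C_{c}^{\infty}((1/2,2)),\qquad\|\psi_{\tau}\|_{C^{3}}\lesssim xe^{-x/4}.
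\]
The inverse Fourier transform of $\psi_{\tau}(\sigma/\tau)$ has $L^{1}$ norm $\lesssim\tau\eps$, and $|Vu|\lesssim\eps^{-1}$. Hence the terms with $\tau<1$ contribute $O(1)$ to (\ref{cauchy}). For $V=\partial/\partial\bar z_{j}$, Proposition \ref{model} and (\ref{N}) bound the remaining terms by
\[
\sum_{\tau\geq1}xe^{-x/4}\mathcal{N}_{\tau}(u)\lesssim\eps^{-\gamma'}+\log^{2}(1/\eps)\lesssim\eps^{-\gamma'}.
\]
For $V=\partial/\partial t$ we first apply $\sqrt{\kappa_{j}}\,\iota_{j}$ to (\ref{cauchy}). Since $\sigma\sqrt{\kappa_{j}}=\tau^{1/2}(\sigma/\tau)\sqrt{\tau\kappa_{j}}$, the corresponding bound is
\[
\sum_{\tau\geq1}\tau^{1/2}xe^{-x/4}\mathcal{N}_{\tau}(u)\lesssim\eps^{-1/2-\gamma'}.
\]

By Lemma \ref{osc} a), the point $p$ has coordinates $(z,W)=(0,iy)$ with $y\approx d(p)$. Sum the estimates for $G(2i\eps)-G(4i\eps)$ over $\eps=2^{k-1}y$, $k\geq0$, until $\eps$ reaches a fixed small size, where $G=O(1)$. This gives
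\[
|\db_{j}h'(p)|\lesssim y^{-\gamma'},\qquad\sqrt{\kappa_{j}}\,|\iota_{j}\partial_{t}h'(p)|\lesssim y^{-1/2-\gamma'}.
\]
At $p$ the Jacobian of the coordinate change is $I+O(y)$, and $|\nabla h|\lesssim y^{-1}$. So these estimates also hold in the coordinates $(z,w)$, with $\partial_{w}+\db_{w}$ in place of $\partial_{t}$. Since $a_{j}(p)=O(y)$, (\ref{rest}) shows that $\nabla h''(p)$ and $\db_{w}h(p)$ are $O(y^{-1/8})$. This proves $(H_{\gamma'})$. The last assertion follows because $L_{n}$ differs at $p$ from a bounded multiple of $\partial_{w}$ by $O(y)$, and because $\mathcal{L}(o;g)=\sum\kappa_{j}|\iota_{j}g'|^{2}$, where $g'$ is the part of $g$ without $d\bar w$. $\blacksquare$

\medskip
We can now finish the proof. Statement $(H_{1})$ holds because $h=\mathcal{O}_{0}$. Proposition \ref{boot} gives $(H_{1/2})$, and a second application gives $(H_{1/4})$ and part 4). The field $\overline{L_{n}}$ is a multiple of $\sum_{j\leq n}r_{j}\db_{j}$, so Lemma \ref{good} completes part 2). Part 1) is contained in (\ref{h}). The coefficients $f_{J}$ with $n\in J$ are smooth linear combinations of the coefficients of $\nu f$, so Lemma \ref{normal} gives their H\"older estimate.

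For part 3), fix $j<n$ and put $g(\xi)=h(p+\xi L_{j}(p))$. As $L_{j}r=0$, the distance to $bD$ is comparable to $d=d(p)$ on a disc $|\xi|\leq c\sqrt d$. On this disc $|g|\lesssim1$, $|g_{\bar\xi}|\lesssim d^{-1/4}$ and $|\nabla g_{\bar\xi}|\lesssim d^{-2}$. Differentiation of the Cauchy--Pompeiu formula gives
\[
|g_{\xi}(0)|\lesssim d^{-1/2}+\iint_{|\xi|<c\sqrt d}\frac{|g_{\bar\xi}(\xi)-g_{\bar\xi}(0)|}{|\xi|^{2}}\,dA\lesssim d^{-1/2}+d^{-1/4}\log(1/d),
\]
and the right side is $\lesssim d^{-1/2}$. $\blacksquare$

\section{Optimality of the Exponents}

The notation of this section is independent of that of Sections 3--6. Fix an integer $\alpha\geq2$, and let
\[
z=(x,y)\in\C\times\C^{2\alpha+1},\qquad\Phi(z)=|x|^{2}|y|^{2}.
\]

\begin{lemma}\label{mode}
There are a smooth $(0,1)$ form $v=\sum v_{j}d\bar z_{j}$ on $\C^{2\alpha+2}$ and a constant $C$ such that
\begin{equation}\label{veq}
\db v=0,\qquad\sum\partial_{j}v_{j}=\sum\Phi_{j}v_{j},
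\end{equation}
\begin{equation}\label{vest}
|v|+(1+|z|)^{-1}|\nabla v|\leq C(1+|z|)^{2-\alpha}(1+\Phi)^{C}.
\end{equation}
Moreover, there is an $x_{0}\neq0$ such that the coefficient $v_{*}$ of $d\bar y_{1}$ and its derivative $\partial v_{*}/\partial\bar x$ are both nonzero at $(x_{0},0)$.
\end{lemma}

\emph{Proof.} Put $u=|x|^{2}$, $s=|y|^{2}$ and $A=\alpha+1\geq3$. We look for $v=\db\big(x^{\alpha}\bar y_{1}F(u,s)\big)$. A computation gives $\sum(\partial_{j}-\Phi_{j})v_{j}=x^{\alpha}\bar y_{1}\mathcal{M}F$, where
\[
\mathcal{M}F=uF_{uu}+AF_{u}+sF_{ss}+2AF_{s}-us(F_{u}+F_{s})-uF.
\]
To solve $\mathcal{M}F=0$, let $(x,y)$ range for the moment over the larger space $\C^{A}\times\C^{2A}$. On functions of $u$ and $s$, the operator $\mathcal{M}$ then agrees with the elliptic operator
\[
\tfrac14\Delta-\tfrac12\big(s\,x\cdot\nabla_{x}+u\,y\cdot\nabla_{y}\big)-u,
\]
where the products are real scalar products. We construct a subsolution and a supersolution.

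Let $\xi=s-u$. Define $F_{1}=\xi^{2}/s$ for $\xi>0$, and $F_{1}=0$ otherwise. This function is of class $C^{1,1}$. For $\xi>0$ the last two terms of $\mathcal{M}F_{1}$ cancel, and
\begin{equation}\label{sub}
0\leq\mathcal{M}F_{1}=2(A+1)\frac us-2(A-1)\frac{u^{2}}{s^{2}}\leq2(A+1)\frac us.
\end{equation}
Next choose a smooth positive function $\psi_{0}$ with $\psi_{0}(t)=e^{t}$ for $t\leq-2$ and $\psi_{0}(t)=1/(t+2)$ for $t\geq-1$. Put $\psi(\xi)=\psi_{0}(\xi/T)$ with $T$ large. Then $|\psi'|\leq C\psi/T$, $|\psi''|\leq C\psi/T^{2}$, and
\[
\mathcal{M}\psi=u(2\psi''-\psi)+\xi\psi''+A\psi'.
\]
If $\xi\leq-T$, then $u\geq|\xi|\geq T$, so $|\xi\psi''+A\psi'|\leq CT^{-2}u\psi$. If $t=\xi/T\geq-1$, then
\[
\xi\psi''+A\psi'=\frac1{T(t+2)^{2}}\Big(\frac{2t}{t+2}-A\Big)\leq-\frac1{T(t+2)^{2}}.
\]
Fix $T$ so large that $\mathcal{M}\psi\leq0$ everywhere and $2\psi''\leq\psi/2$. For $\xi>0$ we then have
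\[
-\mathcal{M}\psi\gtrsim\frac u{1+s}+\frac1{(1+s)^{2}}\gtrsim\frac us.
\]
By (\ref{sub}), $\mathcal{M}(F_{1}+C\psi)\leq0\leq\mathcal{M}F_{1}$ almost everywhere when $C$ is large.

Solve $\mathcal{M}F=0$ on large balls about $0$, with boundary values $F_{1}$. The coefficient of order zero is nonpositive. The solutions are therefore unique, so they depend only on $u$ and $s$. By the maximum principle for strong solutions \cite[Theorem 9.1]{GT}, they lie between the two barriers. By interior estimates a subsequence converges to a smooth entire solution with
\[
F_{1}\leq F\leq F_{1}+C\psi.
\]
The strong maximum principle gives $F>0$. Restricting $F$ to $\C\times\C^{2\alpha+1}$, we obtain a smooth $v$ which satisfies (\ref{veq}). We have $v_{*}(x,0)=x^{\alpha}F(|x|^{2},0)$, and $F(u,0)$ is positive and tends to $0$ as $u\to\infty$. This yields $x_{0}$.

It remains to prove (\ref{vest}). Put
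\[
b=1+|x||y|,\qquad\omega=\min(1,e^{\xi/T}),\qquad\ell=\frac1{(1+|z|)\,b}.
\]
On the ball of radius $\ell$ about $z$, the functions $1+|z|$, $b$ and $\omega$ vary by bounded factors. The coefficients of $\mathcal{M}$ of order one and zero are $O(\ell^{-1})$ and $O(\ell^{-2})$ there. Both $F-F_{1}$ and $\mathcal{M}(F-F_{1})$ are $O(\omega)$, so the interior gradient estimate gives $|\nabla(F-F_{1})|\lesssim\omega/\ell$. Since $F_{1}+|z||\nabla F_{1}|\lesssim|z|^{2}\omega$, it follows that
\[
|v|\lesssim|x|^{\alpha}(F+|y||\nabla F|)\lesssim|x|^{\alpha}(1+|z|)^{2}\,b\,\omega.
\]
If $|x|\leq2|y|$, then $|x|(1+|z|)\lesssim b$. Otherwise $\omega\leq e^{-c|z|^{2}}$. In both cases $|v|\lesssim(1+|z|)^{2-\alpha}b^{\alpha+1}$. Finally, (\ref{veq}) implies
\[
\tfrac14\Delta v_{k}=\sum\Phi_{j}\db_{j}v_{k}+\sum\Phi_{j\bar k}v_{j}.
\]
The coefficients of this system are again $O(\ell^{-1})$ and $O(\ell^{-2})$, so the interior estimate on balls of radius $\ell$ gives the bound for $\nabla v$. $\blacksquare$

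\medskip
\emph{Proof of Theorem \ref{sharp}.} Let $\beta_{0}$ be a smooth convex function which vanishes on $(-\infty,2]$ and is positive elsewhere. We consider
\[
D=\{r=|w|^{2}+\varphi(z)-1<0\},\qquad\varphi=\Phi+\beta(|z|^{2}),\qquad P=(0,1),
\]
in three cases, with a radius $\varrho$ which depends on a large integer $k$:
\[
\begin{array}{c|c|c|c}
\alpha&n&\beta(t)&\varrho\\ \hline
2&7&\beta_{0}(t)&1\\
3&9&t^{4}&k^{-1/8}\\
4&11&t^{3}&k^{-1/6}
\end{array}
\]
The function $r$ is plurisubharmonic and proper, and its radial derivative is positive on $bD$. So $D$ is smoothly bounded and pseudoconvex. If $\beta(t)=t^{M}$, then $D$ is strictly pseudoconvex where $z\neq0$. At $z=0$ it has type $2M$, since $\varphi$ is a sum of squared moduli of monomials and $\varphi\geq|z|^{2M}$, with equality for $y=0$.

Let $\chi$ be a cutoff supported in the unit ball and equal to $1$ near $0$. Define
\[
V=\chi(z/\varrho)\sum v_{j}(k^{1/4}z)\,d\bar z_{j},\qquad a=\sum\varphi_{j}V_{j},\qquad f_{k}=w^{k}(\bar w\,V-a\,d\bar w).
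\]
Then $\nu f_{k}\equiv0$, so $f_{k}\in dom(\db^{*})$. We claim that $Q_{0}(f_{k})\lesssim1$. One has
\begin{align*}
\db f_{k}&=w^{k}\big(\bar w\,\db V+d\bar w\wedge V-\db a\wedge d\bar w\big),\\
-\vartheta f_{k}&=w^{k}\bar w\Big(\sum\partial_{j}V_{j}-ka\Big)-k(1-|w|^{2})\,w^{k-1}a.
\end{align*}
On $D$ we have $k\varphi\leq k(1-|w|^{2})$ and $|w|^{k-1}\leq e^{-k(1-|w|^{2})/4}$. It therefore suffices to bound $V$, $a$, $\db V$, $\sum\partial_{j}V_{j}-ka$ and $\db a$ by a constant times a power of $1+k\varphi$. We omit such powers in the rest of this paragraph. The bounds for $V$ and $a$ follow from (\ref{vest}). By (\ref{veq}) and the homogeneity of $\Phi$, only derivatives of the cutoff and of $\beta$ contribute to $\db V$ and $\sum\partial_{j}V_{j}-ka$. The cutoff contributes $\varrho^{-1}(k^{1/4}\varrho)^{2-\alpha}$, which equals $1$ in all three cases. The contribution of $\beta$ is zero in the first case. In the other two it is
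\[
k|z|^{2M-1}(k^{1/4}|z|)^{2-\alpha},
\]
that is, $k^{3/4}|z|^{6}$ or $k^{1/2}|z|^{3}$, and this is at most $1$ for $|z|\leq\varrho$. Finally $|\nabla V|\lesssim k^{1/2}$ by (\ref{vest}), and $|\nabla\varphi|\lesssim\varphi^{1/2}$, so $|\db a|\lesssim1+(k\varphi)^{1/2}$. This proves the claim. Multiplication of $f_{k}$ by a fixed cutoff near $P$ preserves it.

Let $p_{k}=(k^{-1/4}x_{0},0,1-1/k)$. Then $p_{k}\to P$ and $d(p_{k})\approx1/k$. Near $p_{k}$ the coefficient of $d\bar y_{1}$ in $f_{k}$ is
\[
g_{k}=w^{k}\bar w\,v_{*}(k^{1/4}z).
\]
The values $g_{k}(p_{k})$ have a nonzero limit, and rotation of $w$ through the angle $\pi/(k-1)$ reverses the sign of $g_{k}$. Hence $|f_{k}|_{\delta}\gtrsim k^{\delta}$, and (\ref{holder}) fails.

Now let $S$ be any operator satisfying 1). Let $\phi_{k}$ be a standard radial mollifier centered at $p_{k}$, of radius $c/k$ with $c$ small. For a smooth vector field $X$, integration by parts gives
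\begin{equation}\label{avg}
\int\phi_{k}\,X(Sf_{k})=\int\phi_{k}\,Xf_{k}+O(k^{1-\delta})\qquad\text{for every }\delta<1.
\end{equation}
On the support of $\phi_{k}$, the function $k^{-1/4}\partial g_{k}/\partial\bar x$ stays close to the nonzero number $e^{-1}(\partial v_{*}/\partial\bar x)(x_{0},0)$. So $|\overline{\nabla}Sf_{k}|\gtrsim k^{1/4}$ at some point where $d\approx1/k$. Thus $1/4$ cannot be lowered in 2).

For $S=S^{bD}$, take for $X$ the constant field $L_{n}(p_{k})$. By harmonicity the left side of (\ref{avg}) equals $L_{n}Sf_{k}(p_{k})$. Its $d\bar y_{1}$ coefficient is therefore of size $k$, like $\partial g_{k}/\partial w$. By symmetry $\pi(p_{k})$ lies in $\{y=0\}$. There $\partial/\partial y_{1}$ is complex tangential and is an eigenvector of the Levi form, with eigenvalue at least $|x|^{2}\approx k^{-1/2}$. The left side of 4) is thus $\gtrsim k^{3/4}$. This proves c), and a) for $n=7$, $q=1$.

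For the general case of a), add variables $z''\in\C^{n-7}$ and take $\varphi=\Phi+\beta_{0}(|z|^{2}+|z''|^{2})$. Replace $f_{k}$ by $\chi(z'')f_{k}\wedge d\bar z''_{1}\wedge\dots\wedge d\bar z''_{q-1}$. On the support of this form $r$ does not depend on $z''$, so the boundary condition and all the estimates above persist.

For b), let $z''\in\C^{n-2}$ and take
\[
D=\{|w|^{2}+|x|^{2}+\beta_{0}(|z''|^{2})<1\},\qquad f_{k}=\sqrt k\,x\,w^{k}\chi(z'')\,d\bar z''_{1}\wedge\dots\wedge d\bar z''_{q}.
\]
Again $\nu f_{k}=0$ and $Q_{0}(f_{k})\lesssim1$. Apply (\ref{avg}) at the point $x=0$, $z''=0$, $w=1-1/k$, with the complex tangential field $X=\partial_{x}-(\bar x/\bar w)\partial_{w}$. It shows that $|X(Sf_{k})|\gtrsim k^{1/2}$ at some point where $d\approx1/k$. $\blacksquare$

\end{document}
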